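\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=26mm,vmargin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitions}[theorem]{Definitions}

\begin{document}

\title{Overhang with Splitters and Props}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[x=16mm,y=4.4mm]
\fill[black!70] (-3.2,-17) rectangle (0,-17.7);
\foreach \wid/\spl [count=\row] in
 {5/5,4/4,5/3,4/2,5/1,4/2,5/3,4/4,3/3,4/2,3/1,4/2,3/3,2/2,3/1,2/2,1/1}{
  \foreach \idx in {1,...,\wid}{
    \pgfmathtruncatemacro{\ctr}{2*\idx-\wid-1}
    \pgfmathtruncatemacro{\absctr}{abs(\ctr)}
    \ifnum\absctr<\spl\relax
      \ifnum\spl=1\relax \def\tone{40}\else \def\tone{15}\fi
      \draw[fill=black!\tone] ({(\ctr-1)/2},{-\row}) rectangle ++(1,1);
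      \node at ({\ctr/2},{0.5-\row}) {\scriptsize$\row$};
    \else
      \draw ({(\ctr-1)/2},{-\row}) rectangle ++(1,1);
      \node at ({\ctr/2},{0.5-\row}) {\scriptsize$\row/2$};
    \fi
  }
}
\end{tikzpicture}
\caption{The parabolic $5$-stack. Splitters are shaded, tips more darkly,
and props are white. Each block is marked with the force it offers at its
midpoint.}
\label{fig:stack}
\end{center}\vspace{-5mm}
\end{figure}

\section{Introduction}\label{sec:intro}

Why does the stack in Figure~\ref{fig:stack} not fall? It is one of the
\emph{parabolic stacks} with which Paterson and Zwick~\cite{PZ09} showed
that $n$ frictionless blocks of unit length can reach at least
\[
\left(\frac{3n}{16}\right)^{1/3}-\frac14
\]
beyond the edge of a table. We give a simpler proof of their theorem, for
the same stacks and with the same bound. The idea is visible in the figure.
In the $t$th row from the top, each shaded block presses down with
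force~$t$ and each white block with force~$t/2$. Whatever is left over goes
straight down the middle.

The overhang problem was posed by Coffin~\cite{C23} in 1923, and is older
still as an exercise in mechanics. With one block in each level the answer
is about $\frac12\ln n$, and Hall~\cite{H05} used counterweights to double
this. After parabolic stacks had raised the order of growth to $n^{1/3}$,
Paterson, Peres, Thorup, Winkler, and Zwick~\cite{PPTWZ09} proved that no
stack reaches beyond $6n^{1/3}$. More recent work treats small numbers of
blocks~\cite{ZZC26} and blocks of unequal sizes~\cite{GS26}.

The only earlier proof of the lower bound that we know is the original one,
to which both \cite{PPTWZ09} and~\cite{ZZC26} refer. It cuts the stack into
slabs and shows that each slab turns an evenly spread load into a narrower
evenly spread load \cite[Lemma~4.2]{PZ09}. This is done by induction. A
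smaller slab is found inside the given one, the load is divided into two
suitably chosen sequences of forces, and the two are recombined at the
bottom. A second recursion then carries the load from slab to slab.

We do not try to keep the whole load evenly spread. The part that is freed
when the stack narrows is sent down the axis of symmetry, where it can do
no harm. Both recursions then disappear. The remaining forces depend only
on the depth and the color of a block, and all that has to be checked is
that certain counts, each equal to $0$, $1$, or~$2$, agree.

Several ingredients are borrowed. The stacks are those of Paterson and
Zwick, as is the final step from their sizes to a bound for all~$n$. The
words \emph{splitter} and \emph{prop} come from their description of
numerically optimized stacks \cite[Section~5]{PZ09}. Our shaded blocks form
an inverted triangle and a chain of diamonds, a shape studied by
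Drummond~\cite{D81}. The same pattern emerges, carrying different forces, if
the induction in~\cite{PZ09} is unwound. We were led to our forces by the
chip-firing game on a line~\cite{ALSSTW89}, in which adding two chips to the
middle of a row of single chips sets off a diamond of moves. No result from
these papers is used in the proof.

Section~\ref{sec:prelim} recalls what it means for a stack to be balanced.
Section~\ref{sec:parabolic} describes the parabolic stacks and contains the
whole proof. Two questions are raised in Section~\ref{sec:conc}.

\section{Stacks and forces}\label{sec:prelim}

We use the two-dimensional model of~\cite{PZ09}. The blocks are congruent
homogeneous rectangles of length~$1$ and weight~$1$, laid horizontally
without overlapping. The table is the quadrant $x,y\leqslant 0$. One block
\emph{rests on} another, or on the table, if its lower side meets the upper
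side of the other in an interval of positive length. At any point of this
closed interval the two may push against each other with equal and opposite
vertical forces. A block is \emph{in equilibrium} if the forces on it, its
own weight included, have zero sum and zero total moment.

\begin{definition}[Balance, the function $D(n)$]
A stack is \emph{balanced} if the forces at its contacts can be chosen so
that every block is in equilibrium. Its \emph{overhang} is the largest
$x$-coordinate reached by a block. We write $D(n)$ for the greatest overhang
of a balanced stack of $n$ blocks.
\end{definition}

Two immediate observations are all the mechanics we need. First, if the
forces on a block are symmetric about its midpoint and sum to zero, then the
block is in equilibrium. Second, a force can be \emph{passed through} a
block: an extra load on top and an equal extra support underneath, acting on
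the same vertical line, do not affect its equilibrium.

\section{Parabolic stacks}\label{sec:parabolic}

We begin with the construction of Paterson and Zwick. A \emph{row of
width~$w$} consists of $w$ blocks filling the interval
$[-\frac w2,\frac w2]$. Its \emph{joints} are the $w+1$ positions at which a
block ends, including $\pm\frac w2$. For $r\geqslant2$, the \emph{$r$-slab}
consists of $2r-3$ rows with alternating widths $r,r-1,r,\ldots,r$. To build
the \emph{parabolic $d$-stack}, center one block over the edge of the table
and place on it the $r$-slabs for $r=2,3,\ldots,d$, in this order. As the
$r$-slab has $r(r-1)+(r-1)(r-2)=2(r-1)^2$ blocks, the $d$-stack has
\[
N(d)\;=\;1+\frac{d(d-1)(2d-1)}{3}
\]
blocks. Its overhang is $d/2$.

The widths of consecutive rows differ by one. Hence the midpoint of every
block lies at a joint of each neighboring row. Also, the \emph{axis} $x=0$
meets every row and the edge of the table, so a force on the axis can be
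passed through one block of each lower row to the table.

\begin{definitions}[Splitters, props, tips]
In the $j$th row from the top of the $r$-slab, the middle $1+|r-j|$ blocks
are \emph{splitters} and the others are \emph{props}. The block on the table
is also a splitter. A splitter that is the only one in its row is a
\emph{tip}.
\end{definitions}

This makes sense because $1+|r-j|$ is at most~$r$ and has the same parity as
the width of the row. Number the rows of the whole stack $1,2,\ldots,T$ from
the top. Let $w_t$ be the width of row~$t$ and $k_t$ its number of
splitters. In Figure~\ref{fig:stack}, with bars separating the slabs, we
have
\[
\begin{array}{r@{\qquad}ccccccc|ccccc|ccc|c|c}
w_t: & 5&4&5&4&5&4&5 & 4&3&4&3&4 & 3&2&3 & 2 & 1\\
k_t: & 5&4&3&2&1&2&3 & 4&3&2&1&2 & 3&2&1 & 2 & 1
\end{array}
\]
The next lemma records the features of this pattern that we use.

\begin{lemma}\label{lem:pattern}
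Consecutive values of $k_t$ differ by one. For $1<t<T$:
\begin{enumerate}
\item[$(i)$] If row $t$ is the top row of a slab, then $w_t=k_t$,
$\;w_{t-1}=k_t+1$, and $k_{t-1}=k_{t+1}=w_{t+1}=k_t-1$.
\item[$(ii)$] Otherwise $w_{t-1}=w_{t+1}$, and if $k_t>1$ then
$\{k_{t-1},k_{t+1}\}=\{k_t-1,k_t+1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Go down through the $r$-slab, where $r\geqslant3$, and into the row beneath
it. The widths alternate $r,r-1,\ldots,r,r-1$, while the number of splitters
falls in unit steps from $r$ to~$1$ and then rises in unit steps to $r-1$.
The last two rows of the stack have $w_t=k_t=2$ and $w_t=k_t=1$. All the
claims can be read off from this.
\end{proof}

\begin{theorem}\label{thm:balance}
For every $d\geqslant1$, the parabolic $d$-stack is balanced.
\end{theorem}

\begin{proof}
Call a force of size $t/2$ a \emph{share} of row~$t$. Each block
\emph{offers} shares of its own row, by pressing down at its midpoint: a
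prop offers one share and a splitter offers two. A block in row~$t$ also
\emph{takes} shares, as loads on its upper side, according to the following
rule.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l}
block & takes & load plus own weight\\ \hline
prop & one share of row $t-2$ at its midpoint
 & $\frac{t-2}2+1=\frac t2$\\
splitter, not a tip & one share of row $t-1$ at each end
 & $2\cdot\frac{t-1}2+1=t$\\
tip & two shares of row $t-1$ at each end
 & $4\cdot\frac{t-1}2+1=t+(t-1)$
\end{tabular}
\end{center}
The last column is exactly what the block offers, except that a tip has a
surplus of $t-1$. A tip is centered on the axis, so we pass this surplus
down the axis to the table. The table also takes the offer of the bottom
block. The loads on each block are symmetric, so every block is in
equilibrium, provided that the shares offered are exactly the shares taken.

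Nothing is required from above the stack, since a share of row~$0$ is zero
and the first two rows have no props. So let $x$ be a joint of row~$t$,
where $2\leqslant t\leqslant T$. Let $A$ and $C$ be the blocks with
midpoint~$x$ in rows $t-1$ and $t+1$, if there are such blocks. The shares
of $A$ are to go to the splitters of row~$t$ that end at~$x$, on which $A$
rests, and to $C$ if it is a prop. A share for $C$ is passed through a block
of row~$t$ that ends at~$x$. Every remaining offer and demand arises in this
way at exactly one joint.

Put $k=k_t$. The splitters of row~$t$ fill $[-\frac k2,\frac k2]$. In a
neighboring row, the midpoints of the splitters extend to $\pm\frac k2$ if
there are $k+1$ of them, and to $\pm(\frac k2-1)$ if there are $k-1$. We
compare $|x|$ with~$\frac k2$.

\smallskip
\emph{Inside: $|x|<\frac k2$.} Both $A$ and $C$ are splitters. The two
shares of $A$ go to the two splitters that meet at~$x$.

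\smallskip
\emph{Outside: $|x|>\frac k2$.} No splitter of row~$t$ ends at~$x$, and
neither $A$ nor $C$ is a splitter. As $w_t>k$, Lemma~\ref{lem:pattern} gives
$w_{t-1}=w_{t+1}$. So either $A$ and $C$ are both absent, or both are props
and the one share of $A$ goes to~$C$.

\smallskip
\emph{On the border: $|x|=\frac k2$.} Exactly one splitter $B$ of row~$t$
ends at~$x$, and there are three possibilities.
\begin{itemize}
\item If $k=1$, then $B$ is a tip and takes both shares of the splitter~$A$.
The block $C$ is a splitter, or is absent if $t=T$.
\item If $k>1$ and $k_{t-1}=k+1$, then Lemma~\ref{lem:pattern} gives
$k_{t+1}=k-1$ and $w_{t+1}=w_{t-1}\geqslant k+1$. So $A$ is a splitter and
$C$ is a prop. One share goes to $B$ and one to~$C$.
\item If $k>1$ and $k_{t-1}=k-1$, then Lemma~\ref{lem:pattern} gives either
$w_{t-1}=k+1$ and $w_{t+1}=k-1$, or $w_{t-1}=w_{t+1}\geqslant k_{t+1}=k+1$.
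So $A$ is a prop, and $C$ is absent or a splitter. The one share goes
to~$B$.
\end{itemize}
Offer and demand therefore agree at every joint.
\end{proof}

As an illustration, the tips in Figure~\ref{fig:stack} lie in rows $5$,
$11$, $15$, and~$17$. The table receives their surpluses $4+10+14+16$
together with the offer~$17$ of the bottom block. The total is $61=N(5)$,
the weight of the stack.

\begin{theorem}[Paterson and Zwick {\cite[Theorem~4.4]{PZ09}}]
\label{thm:lower}
For every $n\geqslant1$ we have
$D(n)>\left(\frac{3n}{16}\right)^{1/3}-\frac14$.
\end{theorem}

\begin{proof}
Let $d$ be the largest integer with $N(d)\leqslant n$. Build the parabolic
$d$-stack and pile the other $n-N(d)$ blocks on top of it, each centered on
the axis. Their weight passes down the axis, so the stack is balanced by
Theorem~\ref{thm:balance}, and $D(n)\geqslant d/2$. On the other hand,
\[
n\;\leqslant\;N(d+1)-1\;=\;\tfrac23\,d\left(d+\tfrac12\right)(d+1)
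\;<\;\tfrac23\left(d+\tfrac12\right)^3,
\]
which rearranges to $d/2>(3n/16)^{1/3}-\frac14$.
\end{proof}

\section{Open problems}\label{sec:conc}

Of the roughly $2d^3/3$ units of weight in the parabolic $d$-stack, all but
$T=(d-1)^2+1$ reach the table as surpluses of tips. Once on the axis, this
load counterbalances nothing. Is there an equally simple rule that puts it
to work and so balances a stack with fewer blocks?

The constant in Theorem~\ref{thm:lower} is about $0.57$, whereas the
computations of Paterson and Zwick with vase-shaped stacks suggest that
about $1.02$ is attainable (see \cite[Section~3]{PPTWZ09}). Can a family of
stacks approaching that value be proved balanced by forces given in closed
form?

\end{document}
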